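\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Energy and weak limits of radial solutions to Trudinger--Moser critical
equations: an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider radial solutions with a fixed number of nodal domains of
\[
-\Delta u=\la ue^{u^2+\alpha|u|^\beta}\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is the unit disc, $\alpha,\la>0$ and $0<\beta<2$. Naimen classified the
limit energies and weak limits of sequences of such solutions. We give a short
proof of his theorem, using only calculus for the radial equation. A Riccati
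inequality locates the outer zero of a concentrating nodal part, and concavity
then gives the height of the next part. All cases of the classification are read
off from the resulting recurrence for the heights. The proof also removes two
hypotheses from the sign-changing case: the bound on the energy, and the
restriction of the limit exponent to $\beta<3/2$.
\end{abstract}

\section{Introduction}\label{intro}
Let $B\subset\mathbb{R}^2$ be the unit disc and fix $\alpha>0$. This paper is about
sequences of radial solutions of
\begin{equation}\label{p}
\begin{cases}
-\Delta u=\la ue^{u^2+\alpha|u|^\beta}&\text{ in }B,\\
u=0&\text{ on }\partial B,
\end{cases}
\end{equation}
with varying parameters $\la>0$ and $\beta\in(0,2)$.

The growth $e^{u^2}$ is critical for the Trudinger--Moser inequality \cite{M}, and
solutions may lose compactness by concentration. For positive solutions on bounded
domains, Druet \cite{D} showed that the Dirichlet energy is lost in multiples of
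$4\pi$, and Druet--Thizy \cite{DT} described the concentration points. On the disc
and for $\alpha=0$, Malchiodi--Martinazzi \cite{MM1} and Mancini--Martinazzi
\cite{MM2} analyzed positive solutions without assuming an energy bound.

For sign-changing solutions the exponent $\beta=1$ is a threshold.
Adimurthi--Yadava proved that, for small $\la$, radial nodal solutions exist when
$\beta>1$ \cite{AY1} and do not exist when $\beta\le1$ \cite{AY2}. Grossi--Naimen
\cite{GN} found that low energy nodal solutions concentrate on top of a nonzero
weak limit as $\beta\downarrow1$. Grossi--Mancini--Naimen--Pistoia \cite{GMNP}
constructed solutions with this behavior on planar domains, and conjectured that
the weak limit has to be large enough at the concentration point.

Naimen \cite{N} proved the conjecture for radial solutions, as part of a
classification of energy bounded sequences. His proof rescales each nodal part,
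rules out singular Liouville profiles, and computes the first correction to the
regular profile. The expansion is then extended to growing intervals by a
contraction argument, as in \cite{MM1,MM2}, and the remaining tail is estimated
separately. We know of no other proof. Expansions of rescaled profiles are also
used in the recent works \cite{HWZ}, on positive solutions in higher dimensions,
and \cite{Maj}, on the scalar field equation.

There is an older approach to positive radial solutions, due to Atkinson--Peletier
\cite{AP}, which works directly with the equation in the variable $\log r$; see
also \cite{AY2,AKG}. We show that an argument of this kind gives the whole
classification in a few pages.

\subsection{Main theorems}\label{main}
Put $f_\beta(s)=se^{s^2+\alpha|s|^\beta}$, $F_\beta(s)=\int_0^sf_\beta$, and
\[
I_{\la,\beta}(u)=\frac12\int_B|\nabla u|^2dx-\la\int_BF_\beta(u)dx.
\]
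For an integer $k\ge0$, let $S_{k,\la,\beta}$ be the set of radial solutions
$u\in C^2(B)\cap C^0(\overline B)$ of \eqref{p} with $u(0)\ne0$ which have exactly $k$
zeros in $0<r<1$ and change sign at each of them. Let $\Lambda_1<\Lambda_2<\cdots$ be
the radial Dirichlet eigenvalues of $-\Delta$ in $B$. The eigenfunction for
$\Lambda_j$ has exactly $j$ zeros in $0<r\le1$.

\begin{theorem}[Classification]\label{thm1}
Let $k\ge0$, let $(\la_n,\beta_n)\in(0,\infty)\times(0,2)$ converge to
$(\la_*,\beta_*)\in[0,\infty)\times(0,2)$, and let $u_n\in S_{k,\la_n,\beta_n}$ with
$u_n(0)>0$. Along a subsequence, there are a function $u_0$ and an integer
$0\le N\le k+1$ such that $u_n\to u_0$ in $C^2_{\rm loc}(\overline B\setminus\{0\})$,
\begin{align}
\int_B|\nabla u_n|^2dx&\to4\pi N+\int_B|\nabla u_0|^2dx,\label{dir}\\
I_{\la_n,\beta_n}(u_n)&\to2\pi N+I_{\la_*,\beta_*}(u_0),\label{full}
\end{align}
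and one of the following holds. Either $\max|u_n|\to\infty$ and
\begin{enumerate}
\item[(i)] $\la_*=0$, $\beta_n>1$, $N=k+1$, $u_0=0$; or
\item[(ii)] $\la_*=0$, $\beta_n\le1$, $k=0$, $N=1$, $u_0=0$; or
\item[(iii)] $\la_*>0$, $\beta_n\downarrow1$, $1\le N\le k$, $u_0\in S_{k-N,\la_*,1}$,
$(-1)^Nu_0(0)\ge\alpha/2$; or
\item[(iv)] $\la_*>0$, $\beta_n=1$, $N=1\le k$, $u_0\in S_{k-1,\la_*,1}$,
$-u_0(0)=\alpha/2$; or
\item[(v)] $\la_*>0$, $\beta_n\uparrow1$, $N=1\le k$, $u_0\in S_{k-1,\la_*,1}$,
$0<-u_0(0)\le\alpha/2$; or
\item[(vi)] $\la_*=\Lambda_k$, $\beta_n<1$, $N=1\le k$, $u_0=0$;
\end{enumerate}
or else $\max|u_n|$ is bounded and
\begin{enumerate}
\item[(vii)] $\la_*>0$, $N=0$, $u_n\to u_0$ in $C^2(\overline B)$,
$u_0\in S_{k,\la_*,\beta_*}\cup\{0\}$, and $u_0=0$ only if $\la_*=\Lambda_{k+1}$.
\end{enumerate}
In particular, $\la_*=0$ if and only if (i) or (ii) holds. If $\la_*>0$, then (vii)
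holds when $k=0$, when $\beta_*>1$, and when $k\ge1$, $\beta_*<1$ and
$\la_*\ne\Lambda_k$.
\end{theorem}

This is Theorem 1.1 of \cite{N}, except that for $k\ge1$ it is assumed there that
$\beta_*<3/2$ and that $\int_B|\nabla u_n|^2dx$ is bounded. We need neither
assumption.

To state the estimates behind the classification, write $u_n=u_n(r)$ and put
$r_0=0$. Let $r_1<\cdots<r_{k+1}=1$ be the zeros of $u_n$, and let $\mu_i$ be the
maximum of $|u_n|$ on $[r_{i-1},r_i]$. These numbers depend on $n$. We shall see
that $\mu_1\ge\cdots\ge\mu_{k+1}$. Set
\[
\kappa=\alpha\left(1-\frac{\beta_*}2\right),
\]
and write $a_n\sim b_n$ if $a_n/b_n\to1$.

\begin{theorem}[Concentration estimates]\label{thm2}
In the setting of Theorem \ref{thm1}, suppose $\mu_i\to\infty$ for $1\le i\le N$. Then
for these $i$,
\begin{gather}
\log\frac1{\la_nr_i^2}\sim\kappa\mu_i^{\beta_n},\qquad
r_i|u_n'(r_i)|\sim\frac2{\mu_i},\label{zero}\\
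\int_{r_{i-1}}^{r_i}u_n'(r)^2rdr=2-\frac{\alpha\beta_*+o(1)}{\mu_i^{2-\beta_n}},\label{energy}
\end{gather}
and, if $i\le k$,
\begin{equation}\label{rec}
\mu_{i+1}\sim\kappa\mu_i^{\beta_n-1}.
\end{equation}
\end{theorem}

Under the two additional assumptions, these formulas are also due to Naimen.
Remark 1.4 of \cite{N} suggests that they might change for $\beta_*\ge3/2$;
Theorem \ref{thm2} shows that they do not. We do not discuss the further explicit
rates or the existence results of \cite{N}.

\subsection{Outline of the proof}
As a function of $t=\log(\la r^2/4)$, a solution is nearly a broken line. At a high
peak $\mu$ it turns at $t\approx-\mu^2-\alpha\mu^\beta$, and leaves with slope $-1/M$,
where $M\approx\mu+\frac{\alpha\beta}2\mu^{\beta-1}$. It therefore vanishes at
$t\approx-\kappa\mu^\beta$, having spent the energy $4\pi\mu/M\approx4\pi$. It keeps the
same slope for almost all the remaining time, and so reaches the height
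$\kappa\mu^{\beta-1}$ with the opposite sign. This is \eqref{rec}, and it explains both
the threshold $\beta=1$ and the constant $\alpha/2$.

The change of variables is taken from Atkinson--Peletier \cite{AP}, and inequality
\eqref{ric} below is a version of their monotonicity formula. For $i=1$, the
asymptotics of the zero also belong to that line of work \cite{AP,AKG}. The broken
line picture is related to the bouncing process of McLeod--McLeod \cite{MM} for
supercritical growth, which is discussed in \cite{N2}. Our contribution is a pair
of estimates, for the descent from a peak and for the ascent to the next one,
which can be iterated across the nodal domains. None of the cited results is used
in the proofs.

\subsection{Organization, definitions and notations}\label{org}
Sections \ref{down} and \ref{up} treat the descent and the ascent, and Section
\ref{bdd} treats the parts which stay bounded. The theorems are proved in Section
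\ref{proof}. Section \ref{cons} contains two consequences.

We usually omit the index $n$, so that $\la=\la_n$, $\beta=\beta_n$, $f=f_{\beta_n}$ and
$F=F_{\beta_n}$. Limits refer to $n\to\infty$, inequalities are asserted for large $n$,
and $C,c$ are positive constants independent of $n$. For $s>0$ put
\[
g(s)=\log f(s)=s^2+\alpha s^\beta+\log s.
\]

A solution $u\in S_{k,\la,\beta}$ satisfies $(ru')'=-\la rf(u)$ and $u'(0)=0$, and belongs
to $C^2(\overline B)$. Setting $t=\log(\la r^2/4)$ and $y(t)=u(r)$, we get
\begin{equation}\label{ode}
y''=-e^tf(y),\qquad y'=\tfrac12ru',\qquad u'(r)^2rdr=2y'(t)^2dt.
\end{equation}
Thus $|y|$ is strictly concave on each nodal interval. Hence $\mu_i$ is attained at
exactly one point $\rho_i\in[r_{i-1},r_i]$, and $\rho_1=0$ because $y'(-\infty)=0$. The
derivative of $\frac12u'^2+\la F(u)$ is $-u'^2/r\le0$, and $F$ is even and increasing on
$[0,\infty)$. Therefore
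\begin{equation}\label{mono}
|u|\le\mu_i\ \text{ on }[\rho_i,1],\qquad\mu_1\ge\cdots\ge\mu_{k+1}.
\end{equation}

\section{Limit energy}\label{down}
We first follow a solution from a high peak down to the next zero. The peak may lie
at $\tau=-\infty$, in which case $e^\tau=0$.

\begin{proposition}\label{descent}
Let $y=y_n$ solve $y''=-e^tf(y)$ on $(\tau,b]$, with $y'<0$, $y(\tau+)=\mu$, $y'(\tau+)=0$
and $y(b)=0$. Assume
\[
\mu\to\infty,\qquad q_0:=e^\tau f(\mu)=o(\mu^{\beta-3}).
\]
Then
\[
b\sim-\kappa\mu^\beta,\qquad|y'(b)|\sim\frac1\mu,\qquad
\int_\tau^by'^2dt=1-\frac{\alpha\beta_*+o(1)}{2\mu^{2-\beta}}.
\]
\end{proposition}

\begin{proof}
Regard $t$, $p=-y'$ and $q=e^tf(y)$ as functions of the depth $h=\mu-y$. Both $t$ and
$p$ increase, $p(0+)=0$ and $q(0+)=q_0$. Since $\log q=t+g(y)$, for $0<h<\mu$ we have
\begin{equation}\label{sys}
\frac{dt}{dh}=\frac1p,\qquad\frac{dp}{dh}=\frac qp,\qquad
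\frac{d(q-p)}{dh}=-g'(y)q=-\frac{g'(y)}2\,\frac{d(p^2)}{dh}.
\end{equation}
Put
\[
M=\mu+\frac{\alpha\beta}2\mu^{\beta-1},\qquad L=\mu^{\beta/2-1}.
\]
As $0<\beta_*<2$, we have $L\to0$ and $L=o(\mu^{\beta-1})$, while $\mu L=\mu^{\beta/2}$ grows
faster than $\log\mu$. The main claim is that, uniformly for $L\le h\le\mu$,
\begin{equation}\label{slope}
p=\frac1M+o(\mu^{\beta-3}),\quad\text{or equivalently}\quad\frac1p=M+o(\mu^{\beta-1}).
\end{equation}

\emph{Step 1: \eqref{slope} holds on $[L,2L]$.} We have $g'(\mu)/2=M+O(1/\mu)$, and
$g''=O(1)$ on $[\mu-2L,\mu]$. So on this interval $g'/2$ lies between two numbers
$M_\pm=M\pm CL$. Integrating the last equation in \eqref{sys} gives
\begin{equation}\label{ric}
p-M_+p^2\le q-q_0\le p-M_-p^2\qquad(0<h\le2L).
\end{equation}
The left inequality implies $dp/dh\ge1-M_+p$, which we integrate. The right one and
$q>0$ imply $M_-p\,(p-1/M_-)<q_0$. Hence
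\[
\frac{1-e^{-M_+h}}{M_+}\le p\le\frac1{M_-}+q_0.
\]
For $L\le h\le2L$ this yields $p=1/M+O(L\mu^{-2}+e^{-\mu L}+q_0)$, which is \eqref{slope}.
We also see from \eqref{ric} that $q(L)\le q_0+p(L)\le1$.

\emph{Step 2: \eqref{slope} holds on $[2L,\mu]$.} Let $y_1=\mu-L$ and $0<y<y_1$. Since $p$
increases, $t(h)-t(L)\le(y_1-y)/p(L)$. With $m=\min\{1,\beta\}$, the inequality
$1-\theta^\beta\ge m(1-\theta)$ for $0\le\theta\le1$ gives
\[
g(y_1)-g(y)\ge(y_1-y)\bigl(y_1+y+\alpha m\,y_1^{\beta-1}\bigr).
\]
By Step 1, $1/p(L)=y_1+\frac{\alpha\beta}2\mu^{\beta-1}+o(\mu^{\beta-1})$ and $\log q(L)\le0$.
Since $\min\{1,\beta_*\}>\beta_*/2$, we obtain
\[
\log q(h)\le t(h)-t(L)+g(y)-g(y_1)\le-(y_1-y)\bigl(y+c\mu^{\beta-1}\bigr).
\]
The product $(y_1-y)(y+c\mu^{\beta-1})$ is concave in $y$. It equals $(c+o(1))\mu^\beta$ at
$y=0$, and is at least $L(\mu-2L)\sim\mu^{\beta/2}$ at $y=y_1-L$. So it is at least
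$\frac12\mu^{\beta/2}$ between these points, and
\[
p(\mu)^2-p(2L)^2=2\int_{2L}^\mu q\,dh\le2\mu\exp\left(-\tfrac12\mu^{\beta/2}\right).
\]
This is smaller than any power of $\mu$. As $p$ increases, \eqref{slope} follows.

\emph{Step 3: conclusion.} From $q(L)\le1$ we get $t(L)\le-g(\mu-L)=-g(\mu)+O(\mu L)$. On
the other hand, $\frac12p(L)^2=\int_0^Lq\,dh\le e^{t(L)}f(\mu)$ gives
$t(L)\ge-g(\mu)-C\log\mu$. Thus $t(L)=-\mu^2-\alpha\mu^\beta+o(\mu^\beta)$. Now
\eqref{slope} shows that $|y'(b)|=p(\mu)\sim1/\mu$, that
\[
b=t(L)+\int_L^\mu\frac{dh}p=-\mu^2-\alpha\mu^\beta+\mu M+o(\mu^\beta)
=-(\kappa+o(1))\mu^\beta,
\]
and that
\[
\int_\tau^by'^2dt=\int_0^\mu p\,dh=\frac\mu M+O\Bigl(\frac L\mu\Bigr)+o(\mu^{\beta-2})
=1-\frac{\alpha\beta_*+o(1)}{2\mu^{2-\beta}}.\qedhere
\]
\end{proof}

\section{Height of the next nodal part}\label{up}
We next follow a solution from a zero up to the next peak. This peak may be large or
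small.

\begin{lemma}\label{ascent}
Let $y=y_n$ solve $y''=-e^tf(y)$ on $[a,\tau]$, with $y(a)=0$, $y'>0$ on $[a,\tau)$ and
$y'(\tau)=0$. Put $\sigma=y'(a)$ and $\mu=y(\tau)$. Assume
\[
\tau\le C,\qquad a\to-\infty,\qquad\sigma^2|a|\to0.
\]
Then
\[
\mu\sim\sigma|a|,\qquad e^\tau f(\mu)\le C\sigma,\qquad e^\tau\to0,\qquad
\int_a^\tau y'^2dt\le\sigma\mu.
\]
\end{lemma}

\begin{proof}
By concavity $0\le y'\le\sigma$. This gives the last assertion, and also
$\mu\le\sigma(|a|+C)$. In particular $1+\mu^2=o(|a|)$. Define $T$ by $e^Tf(\mu)=\sigma$. Then
\[
-T=\log\frac\mu\sigma+\mu^2+\alpha\mu^\beta\le\log(|a|+C)+C(1+\mu^2)=o(|a|),
\]
so $T-a\ge(1-o(1))|a|$. Since $f(y)\le f(\mu)$, the equation gives
$y'(t)\ge\sigma-e^tf(\mu)$ on $[a,\tau]$. Taking $t=\tau$ shows that $T\le\tau$. Integrating
over $(a,T)$, we find
\[
\mu\ge y(T)\ge\sigma(T-a-1)\ge(1-o(1))\sigma|a|.
\]
Hence $\mu\sim\sigma|a|$.

On $[\tau-1,\tau]\subset[a,\tau]$ we have $y\ge\mu-\sigma\sim\mu$. As $sg'(s)\le C(1+s^2)$,
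\[
g(\mu)-g(\mu-\sigma)\le\frac{C\sigma(1+\mu^2)}{\mu-\sigma}\le\frac{C(1+\mu^2)}{|a|}\to0.
\]
Therefore $\sigma\ge\int_{\tau-1}^\tau e^tf(y)dt\ge\frac12e^{\tau-1}f(\mu)$. Finally,
$f(\mu)\ge\mu$ gives $e^\tau\le C\sigma/\mu\to0$.
\end{proof}

\section{Non-concentrating parts}\label{bdd}
Let $(u_n)$ be as in Theorem \ref{thm1}. Beyond a bounded peak, the Arzel\`a--Ascoli
theorem is enough.

\begin{lemma}\label{compact}
Let $0\le N\le k$, and assume $\mu_{N+1}\to\nu<\infty$ and $\la_n\rho_{N+1}^2\to0$. Then
$\la_*>0$. Along a subsequence, $u_n$ converges in
$C^2_{\rm loc}(\overline B\setminus\{0\})$, and in $C^2(\overline B)$ if $N=0$, to a radial
solution $u_0$ of \eqref{p} with parameters $(\la_*,\beta_*)$. Moreover,
\[
(-1)^Nu_0(0)=\nu,\qquad\int_{\rho_{N+1}}^1u_n'^2rdr\to\int_0^1u_0'^2rdr.
\]
If $\nu>0$, then $u_0\in S_{k-N,\la_*,\beta_*}$. If $\nu=0$, then $u_0=0$ and
$\la_*=\Lambda_{k-N+1}$.
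\end{lemma}

\begin{proof}
Write $\mu=\mu_{N+1}$ and $\rho=\rho_{N+1}$. Let $v_n=(-1)^Nu_n/\mu$ on $[\rho,1]$ and $v_n=1$ on
$[0,\rho]$. Then $v_n\in C^1([0,1])$, $|v_n|\le1$ by \eqref{mono}, and for $r>\rho$,
\begin{equation}\label{int}
v_n'(r)=-\frac1r\int_\rho^rV_nv_ns\,ds,\qquad
V_n:=\la_ne^{(\mu v_n)^2+\alpha|\mu v_n|^{\beta_n}}\le C\la_n.
\end{equation}
So $|v_n'|\le C\la_n$. Since $v_n(0)-v_n(1)=1$, we get $\la_*>0$, and hence $\rho\to0$.

Along a subsequence $v_n\to v$ uniformly, and then
$V_n\to V:=\la_*e^{(\nu v)^2+\alpha|\nu v|^{\beta_*}}$ uniformly. By \eqref{int}, $v_n'$
converges uniformly on $[0,1]$ to $-r^{-1}\int_0^rVvs\,ds$. Thus $v\in C^2(\overline B)$ and
\[
-\Delta v=Vv,\qquad v(0)=1,\qquad v(1)=0.
\]
The equation $v_n''=-v_n'/r-V_nv_n$ gives $C^2$ convergence away from the origin. If
$N=0$, then $\rho=0$ and $v_n'(r)/r=-\int_0^1(V_nv_n)(\theta r)\,\theta\,d\theta$ also
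converges uniformly, which gives convergence in $C^2(\overline B)$.

By uniqueness for the linear equation $-\Delta v=Vv$, all zeros of $v$ in $(0,1]$ are
simple. Since $v_n\to v$ in $C^1([0,1])$ and $v_n(1)=0$, the function $v$ has as many
zeros in $(0,1]$ as $v_n$, namely $k-N+1$. All assertions now follow with
$u_0=(-1)^N\nu v$. In particular, if $\nu=0$, then $V=\la_*$ and $v$ is a radial
eigenfunction with $k-N+1$ zeros, so $\la_*=\Lambda_{k-N+1}$.
\end{proof}

\section{Proof of main theorems}\label{proof}
Let $t_i$ and $\tau_i$ be the values of $t$ at $r_i$ and $\rho_i$, and put
$\sigma_i=|y'(t_i)|=\frac12r_i|u_n'(r_i)|$. Thus $t_0=\tau_1=-\infty$ and $\sigma_0=0$. Since $f$
is odd, the results of Sections \ref{down} and \ref{up} apply to $|y|$ on each nodal
interval.

\begin{proof}[Proof of Theorem \ref{thm2}]
We show by induction on $i\le N$ that
\begin{equation}\label{ind}
e^{\tau_i}f(\mu_i)+\sigma_{i-1}=o(\mu_i^{\beta-3}),
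\end{equation}
and obtain the theorem along the way. For $i=1$ the left side is zero.

Assume \eqref{ind} for some $i\le N$. Proposition \ref{descent} on $(\tau_i,t_i]$ gives
$t_i\sim-\kappa\mu_i^\beta$ and $\sigma_i\sim1/\mu_i$, which is \eqref{zero}. It also gives
\eqref{energy}, by \eqref{ode}, because the integral of $y'^2$ over $(t_{i-1},\tau_i)$ is
at most $\sigma_{i-1}\mu_i=o(\mu_i^{\beta-2})$.

If $i\le k$, then Lemma \ref{ascent} applies on $[t_i,\tau_{i+1}]$, since
$\sigma_i^2|t_i|\sim\kappa\mu_i^{\beta-2}\to0$ and $\tau_{i+1}\le\log(\la/4)\le C$. It yields
$\mu_{i+1}\sim\sigma_i|t_i|\sim\kappa\mu_i^{\beta-1}$, which is \eqref{rec}, and
\[
\bigl(e^{\tau_{i+1}}f(\mu_{i+1})+\sigma_i\bigr)\mu_{i+1}^{3-\beta}
\le C\mu_i^{-1+(\beta-1)(3-\beta)}=C\mu_i^{-(2-\beta)^2}\to0.
\]
This is \eqref{ind} for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose a subsequence along which every $\mu_i$ has a limit in $[0,\infty]$, $(\beta_n)$ is
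monotone, and $\beta_n-1$ is always positive, always zero or always negative. Let $N$ be
the number of infinite limits. By \eqref{mono}, these are the limits of
$\mu_1,\dots,\mu_N$, and $\max|u_n|=\mu_1$. If $\beta_n\le1$ and $N,k\ge1$, then \eqref{rec}
shows that $\mu_2$ is bounded. Hence
\begin{equation}\label{one}
\beta_n\le1\quad\text{implies}\quad N\le1.
\end{equation}

\emph{Case $N=0$.} Since $\rho_1=0$, Lemma \ref{compact} gives (vii) and \eqref{dir}.

\emph{Case $N=k+1$.} Taking $i=k+1$ in \eqref{zero} gives $\la_*=0$. By concavity,
$r|u_n'(r)|\le2\max_i\sigma_i\to0$ on $(0,1]$. Together with $u_n(1)=0$ and the equation,
this shows that $u_n\to u_0:=0$ in $C^2_{\rm loc}(\overline B\setminus\{0\})$. Summing
\eqref{energy} gives \eqref{dir}. We are in case (i) if $\beta_n>1$, and by \eqref{one} in
case (ii) otherwise.

\emph{Case $1\le N\le k$.} Let $\nu=\lim\mu_{N+1}<\infty$. In the previous proof, Lemma
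\ref{ascent} was applied on $[t_N,\tau_{N+1}]$. It also gives
\[
\la_n\rho_{N+1}^2=4e^{\tau_{N+1}}\to0,\qquad
\int_{r_N}^{\rho_{N+1}}u_n'^2rdr\le2\sigma_N\mu_{N+1}\to0.
\]
So Lemma \ref{compact} shows that $\la_*>0$ and provides $u_0$, and \eqref{dir} follows
on adding \eqref{energy} for $i\le N$. By \eqref{rec},
\[
(-1)^Nu_0(0)=\nu=\kappa\lim_{n\to\infty}\mu_N^{\beta_n-1}.
\]
Since $\mu_N\to\infty$ and $\nu<\infty$, we have $\beta_*\le1$. If $\nu>0$, then $\beta_*=1$,
$\kappa=\alpha/2$ and $u_0\in S_{k-N,\la_*,1}$. According as $\beta_n>1$, $\beta_n=1$ or
$\beta_n<1$, we then get $\nu\ge\alpha/2$, $\nu=\alpha/2$ or $\nu\le\alpha/2$. In view of
\eqref{one}, these are (iii), (iv) and (v). If $\nu=0$, then $\beta_n<1$, so $N=1$, and
Lemma \ref{compact} gives $u_0=0$ and $\la_*=\Lambda_k$. This is (vi).

It remains to prove \eqref{full}. Every radial solution of \eqref{p} satisfies
$(r^2u'^2+2\la r^2F(u))'=4\la rF(u)$, and hence
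\[
\la\int_BF(u)dx=\frac\pi2u'(1)^2.
\]
This applies to $u_n$ and to $u_0$. As $u_n'(1)\to u_0'(1)$, \eqref{full} follows from
\eqref{dir}. The last two sentences of the theorem follow by inspection of
(i)--(vii).
\end{proof}

\section{Consequences}\label{cons}
The Liouville profile, which is the starting point of \cite{N}, was not needed above.
It can be recovered from \eqref{ind}.

\begin{corollary}
In the setting of Theorem \ref{thm2}, fix $i\le N$ and define $\ga>0$ by
$2\la\mu_if(\mu_i)\ga^2=1$. Then
\[
z_n(s):=2\mu_i\bigl(|u_n(\rho_i+\ga s)|-\mu_i\bigr)\to\log\frac{64}{(8+s^2)^2}
\quad\text{in }C^1_{\rm loc}([0,\infty)).
\]
\end{corollary}

\begin{proof}
Put $\delta=\rho_i/\ga$. By \eqref{ind}, $\delta^2=8\mu_ie^{\tau_i}f(\mu_i)\to0$. For
$0<s\le(r_i-\rho_i)/\ga$, the equation gives
\[
z_n'(s)=-\frac1{s+\delta}\int_0^s(\theta+\delta)\,
\frac{f(\mu_i+z_n(\theta)/(2\mu_i))}{f(\mu_i)}\,d\theta.
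\]
The quotient in the integrand lies in $[0,1]$, so $|z_n'(s)|\le s$. As $z_n(0)=0$ and
$z_n=-2\mu_i^2$ at the right endpoint, these intervals exhaust $[0,\infty)$. On bounded
intervals the quotient is $e^{z_n}+o(1)$, because $g'\sim2\mu_i$ on $[\mu_i-1,\mu_i]$. Hence
every subsequence has a further subsequence converging in $C^1_{\rm loc}$ to a solution
of $sz'=-\int_0^s\theta e^zd\theta$, $z(0)=0$. This problem has the unique solution
$\log(64/(8+s^2)^2)$.
\end{proof}

Since Theorem \ref{thm1} assumes no energy bound, it also contains the nonexistence
theorem of Adimurthi--Yadava \cite{AY2} for \eqref{p}. In \cite{N} this was recovered
for solutions below a given energy level.

\begin{corollary}
Let $0<\beta\le1$. For all small $\la>0$, \eqref{p} has no sign-changing radial solution.
\end{corollary}

\begin{proof}
Otherwise there are such solutions $u_n$ with $\la_n\to0$ and $u_n(0)>0$. If $r_2\le1$ is
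the second zero of $u_n$, then $u_n(r_2\,\cdot)\in S_{1,\la_nr_2^2,\beta}$. Since
$\la_nr_2^2\to0$, (i) or (ii) of Theorem \ref{thm1} holds for this sequence. But (i)
requires $\beta>1$, and (ii) requires $k=0$.
\end{proof}

\end{document}
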